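\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^d}
\newcommand{\N}{\mathbb N}
\newcommand{\No}{\mathbb N_0}
\newcommand{\Zn}{\mathbb Z^d}
\newcommand{\E}{\mathbb E}
\newcommand{\tn}{\mathbf t}
\newcommand{\rr}{\mathbf r}
\newcommand{\dint}{\,\mathrm d}
\newcommand{\wab}{w_{\alpha,\beta}}
\newcommand{\wLog}{w_{(\bm\alpha,\bm\beta)}}
\newcommand{\Ae}{A^{s_1}_{p_1,q_1}}
\newcommand{\Az}{A^{s_2}_{p_2,q_2}}
\newcommand{\be}{B^{s_1}_{p_1,q_1}}
\newcommand{\bz}{B^{s_2}_{p_2,q_2}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{examples}[lemma]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

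\title{A short proof of the nuclearity criterion for\\ embeddings of weighted function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Haroske and Skrzypczak \cite{HS} which decides when a Besov or Triebel--Lizorkin space with a weight of polynomial type has a nuclear embedding into an unweighted space. After the usual passage to wavelet coefficients we need only an average over signs, H\"older's inequality, and the compactness of multiplication by a null sequence. One argument gives all three necessary conditions, with strict inequalities and for all endpoint parameters. Tong's theorem, trace duality, the compactness criterion and the results on bounded domains are not used. A short supplement yields the second main theorem of \cite{HS}, on weights with logarithmic factors, now including $q_1=\infty$.
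\end{abstract}

\section{Introduction}

Nuclear operators, which go back to Grothendieck \cite{Gro}, take the place of the trace class outside Hilbert spaces. For Banach spaces $X,Y$ and $a\in X'$, $y\in Y$, write $a\otimes y$ for the map $x\mapsto a(x)y$. An operator $T:X\to Y$ is \emph{nuclear} if
\[
T=\sum_{n=1}^\infty a_n\otimes y_n\qquad\text{with}\qquad \sum_{n=1}^\infty\|a_n\|\,\|y_n\|<\infty .
\]
The infimum of these sums is the \emph{nuclear norm} $\nu(T)$. This norm is complete, and composition with bounded operators preserves nuclearity.

The nuclearity of Sobolev embeddings on bounded domains was first studied by Pietsch and Triebel \cite{PT,Pie}. The limiting case, in which the smoothness gap equals its critical value, was settled only decades later by Triebel \cite{Tri}. Cobos, Dom\'inguez and K\"uhn \cite{CDK} then treated logarithmic smoothness with the help of Tong's description \cite{Tong} of the nuclear diagonal operators between $\ell_p$ spaces.

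Haroske and Skrzypczak turned to weighted spaces on $\Rn$. Let $\wab(x)$ equal $|x|^\alpha$ for $|x|\le1$ and $|x|^\beta$ for $|x|>1$, and put
\begin{equation}\label{param}
\delta=s_1-\frac d{p_1}-s_2+\frac d{p_2},\qquad
\frac1{\tn(p_1,p_2)}=\min\Big(1,\ 1-\frac1{p_1}+\frac1{p_2}\Big).
\end{equation}
Their main result \cite[Thm.~3.12]{HS} says that $\Ae(\Rn,\wab)\hookrightarrow\Az(\Rn)$, where $A=B$ or $A=F$, is nuclear if, and only if, the three numbers
\begin{equation}\label{kappa}
\kappa_1=\delta-\frac d{\tn(p_1,p_2)},\qquad
\kappa_2=\delta-\frac\alpha{p_1},\qquad
\kappa_3=\frac\beta{p_1}-\frac d{\tn(p_1,p_2)}
\end{equation}
are positive. They pass to wavelet coefficients, split the operator into a local and a global part, and estimate both by Tong's theorem. Each necessary condition has its own proof. Tong's theorem gives $\kappa_3>0$, and the compactness criterion of \cite{HS08} gives $\kappa_2>0$. The inequality $\kappa_1>0$ is derived from \cite{Tri} by means of an extension operator, with a further argument on subspaces of finite codimension when some $p_i$ or $q_i$ is $1$ or $\infty$.

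Later work offers other routes. Haroske, Leopold and Skrzypczak \cite{HLS} adapted Tong's method to vector-valued sequence spaces. Very recently Duru, Kitover and Orhon \cite{DKO} treated diagonal operators between general Banach lattices by trace duality. The weighted criterion can be deduced from such results, but the work then lies in their proofs. For instance, the step of \cite{DKO} which would exclude the limiting cases uses the approximation property and a weak$^*$ or ultraproduct limit, unless the target is order continuous.

Here we give a direct proof. We keep the wavelet isomorphism, which is the only non-elementary result we quote and does not concern nuclearity. It turns the embedding into a diagonal operator whose entries are essentially constant on dyadic blocks, indexed by $j,k\in\No$. For the $\ell_{\tn(p_1,p_2)}$-norms $\rho_{j,k}$ of these blocks we show that
\begin{equation}\label{chain}
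\sum_{j,k}\rho_{j,k}<\infty\quad\Longrightarrow\quad\text{the embedding is nuclear}\quad\Longrightarrow\quad\lim_{j+k\to\infty}\rho_{j,k}=0 .
\end{equation}
For $\wab$ the $\rho_{j,k}$ behave geometrically, with the rates \eqref{kappa}. So the two outer conditions coincide, and no nuclear norm has to be determined.

The first implication is the classical average over signs, cf.\ \cite[Lemma~2.22, Ex.~2.23]{Ryan}, combined with a dyadic summation as in \cite{CDK,HS}. Our contribution is the proof of the second one, Lemma~\ref{lower}. It factorises the diagonal directly from a nuclear representation, and uses the zeros off the diagonal to show that one factor tends to zero.

Section~\ref{sec-spaces} contains the definitions and the reduction to a diagonal operator. The two lemmas behind \eqref{chain} are in Section~\ref{sec-diag}, and the main theorem follows in Section~\ref{sec-poly}. Section~\ref{sec-log}, which is not needed for the main theorem, deals with logarithmic factors.

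\section{Weighted function spaces}\label{sec-spaces}

We write $\No=\N\cup\{0\}$, and $p'$ for the exponent conjugate to $p\in[1,\infty]$. The relation $x\sim y$ means that $x/y$ lies between positive constants which do not depend on the running indices. The indicator of a set $I$ is $\chi_I$, and sequences are multiplied coordinatewise. A family belongs to $c_0$ if, for each $c>0$, only finitely many of its terms have modulus at least $c$.

\subsection{Weight functions}

A weight is a locally integrable function $w$ on $\Rn$ which is positive a.e. We put $w(Q)=\int_Qw(x)\dint x$. The Muckenhoupt class $\mathcal A_\infty$ consists of the weights such that, for some $1<r<\infty$,
\[
\sup_{B\ \text{ball}}\ \Big(\frac1{|B|}\int_Bw\dint x\Big)\Big(\frac1{|B|}\int_Bw^{-1/(r-1)}\dint x\Big)^{r-1}<\infty .
\]

\begin{examples}\label{weights}
For $\alpha_1,\beta_1>-d$ and $\alpha_2,\beta_2\in\R$ the class $\mathcal A_\infty$ contains
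\[
\wLog(x)=\begin{cases}|x|^{\alpha_1}(1-\log|x|)^{\alpha_2},&|x|\le1,\\
|x|^{\beta_1}(1+\log|x|)^{\beta_2},&|x|>1.\end{cases}
\]
The choice $\alpha_1=\alpha$, $\beta_1=\beta$, $\alpha_2=\beta_2=0$ gives $\wab$.
\end{examples}

\subsection{Spaces of type $B^s_{p,q}(\Rn,w)$ and $F^s_{p,q}(\Rn,w)$}

Let $\varphi_0$ be smooth, supported in $\{|\xi|<2\}$ and equal to $1$ on $\{|\xi|\le1\}$. Put $\varphi_j=\varphi_0(2^{-j}\cdot)-\varphi_0(2^{-j+1}\cdot)$ for $j\in\N$, and $\Delta_jf=\mathcal F^{-1}(\varphi_j\mathcal Ff)$.

\begin{definition}
Let $s\in\R$, $1\le p<\infty$, $1\le q\le\infty$ and $w\in\mathcal A_\infty$. The spaces $B^s_{p,q}(\Rn,w)$ and $F^s_{p,q}(\Rn,w)$ consist of the $f\in\mathcal S'(\Rn)$ with finite norm
\[
\Big\|\big(2^{js}\|\Delta_jf\,|L_p(w)\|\big)_{j}\,\big|\ell_q\Big\|
\qquad\text{and}\qquad
\Big\|\,\big\|(2^{js}\Delta_jf(\cdot))_{j}\,|\ell_q\big\|\ \big|L_p(w)\Big\|,
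\]
respectively, where $L_p(w)=L_p(\Rn,w\dint x)$. If $w\equiv1$, we omit the weight and admit $p=\infty$ in the $B$-case.
\end{definition}

These are Banach spaces, see \cite{Bui}. The letter $A$ stands for $B$ or $F$. The definition and the triangle inequality give
\begin{equation}\label{BFB}
B^s_{p,1}(\Rn,w)\hookrightarrow A^s_{p,q}(\Rn,w)\hookrightarrow B^s_{p,\infty}(\Rn,w).
\end{equation}

Let $\psi_0$ be a tensor product Daubechies scaling function on $\Rn$ and $\psi_1,\dots,\psi_{2^d-1}$ the associated wavelets, all of class $C^N$. For $j\in\No$ the \emph{level} $\Gamma_j$ is the set of triples $\gamma=(j,m,i)$ with $m\in\Zn$ and $1\le i<2^d$; if $j=0$, we also admit $i=0$. Put $\Gamma=\bigcup_j\Gamma_j$ and $\psi_\gamma(x)=2^{jd/2}\psi_i(2^jx-m)$. Let $Q_{j,m}=2^{-j}(m+[-\frac12,\frac12]^d)$. The space $\ell_q(\ell_p)$ consists of the complex sequences $x$ on $\Gamma$ with finite norm
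\[
\|x\,|\ell_q(\ell_p)\|=\big\|\big(\|x\chi_{\Gamma_j}|\ell_p\|\big)_{j\in\No}\,|\ell_q\big\| .
\]
Its unit vectors are denoted by $e_\gamma$.

\begin{theorem}[{\cite[Thm.~1.13]{HS08}; for $w\equiv1$ see \cite[Thm.~3.5]{T3}}]\label{wavelets}
Let $s\in\R$ and $1\le q\le\infty$. Let $1\le p<\infty$ and $w\in\mathcal A_\infty$, or $p=\infty$ and $w\equiv1$. If $N$ is sufficiently large, then
\[
f\mapsto\big(2^{j(s+d/2)}\,w(Q_{j,m})^{1/p}\,\langle f,\psi_\gamma\rangle\big)_{\gamma=(j,m,i)\in\Gamma}
\]
is an isomorphism of $B^s_{p,q}(\Rn,w)$ onto $\ell_q(\ell_p)$, and $f=\sum_\gamma\langle f,\psi_\gamma\rangle\psi_\gamma$ in $\mathcal S'(\Rn)$.
\end{theorem}

\subsection{Embeddings as diagonal operators}

From now on
\begin{equation}\label{range}
1\le p_1<\infty,\qquad 1\le p_2,q_1,q_2\le\infty,\qquad s_1,s_2\in\R,
\end{equation}
and $\tn=\tn(p_1,p_2)$. Thus $1/\tn=\min(1,1/p_1'+1/p_2)$. For a sequence $\tau$ on $\Gamma$ we always regard $D_\tau:x\mapsto\tau x$ as a map from $\ell_{q_1}(\ell_{p_1})$ to $\ell_{q_2}(\ell_{p_2})$. To call such a map, or an embedding, nuclear includes the assertion that it is well defined.

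Apply Theorem~\ref{wavelets} to source and target, with the same wavelets. For $w\in\mathcal A_\infty$ it shows that $\be(\Rn,w)\hookrightarrow\bz(\Rn)$ is nuclear if, and only if, $D_\tau$ is nuclear, where
\begin{equation}\label{tau}
\tau_\gamma=2^{-j\delta}\big(2^{jd}w(Q_{j,m})\big)^{-1/p_1},\qquad\gamma=(j,m,i).
\end{equation}
We partition $\Gamma$ into the blocks
\[
I_{j,k}=\{(j,m,i)\in\Gamma_j:\ 2^k\le1+|m|_\infty<2^{k+1}\},\qquad j,k\in\No,
\]
and put $\rho_{j,k}=\|\tau\chi_{I_{j,k}}|\ell_\tn\|$. Note that $\#I_{j,k}\sim2^{kd}$.

Let $w(x)=\omega(|x|)$ be one of the weights in Examples~\ref{weights}. Then $2^{jd}w(Q_{j,m})\sim\omega(2^{k-j})$ on $I_{j,k}$. Indeed, if $m\ne0$, then $|x|\sim2^{k-j}$ throughout $Q_{j,m}$. If $m=0$, then $k=0$ and $w(Q_{j,0})\sim\sum_{l\ge j}2^{-ld}\omega(2^{-l})\sim2^{-jd}\omega(2^{-j})$, since $\alpha_1>-d$. Hence
\begin{equation}\label{rho}
\rho_{j,k}\ \sim\ (\#I_{j,k})^{1/\tn}\max_{\gamma\in I_{j,k}}\tau_\gamma\ \sim\ 2^{-j\delta+kd/\tn}\,\omega(2^{k-j})^{-1/p_1}.
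\end{equation}

\section{Nuclear embeddings}

\subsection{Two lemmas on diagonal operators}\label{sec-diag}

In this subsection $\tau$ is any sequence of positive numbers on $\Gamma$. A finitely supported sequence $a$ is identified with the functional $x\mapsto\sum_\gamma a_\gamma x_\gamma$.

\begin{lemma}\label{upper}
If $I$ is a finite non-empty subset of one level, then
\[
\nu(D_{\tau\chi_I})\le(\#I)^{1/\tn}\max_{\gamma\in I}\tau_\gamma .
\]
\end{lemma}

\begin{proof}
Let $n=\#I$. With sign vectors $\theta$ extended by zero outside $I$,
\[
D_{\tau\chi_I}=\sum_{\gamma\in I}e_\gamma\otimes\tau_\gamma e_\gamma=2^{-n}\sum_{\theta\in\{-1,1\}^I}\theta\otimes\tau\theta .
\]
The first representation gives the bound $n\max_I\tau$, and the second gives $n^{1/p_1'+1/p_2}\max_I\tau$.
\end{proof}

\begin{lemma}\label{lower}
If $D_\tau$ is nuclear, then there is a positive sequence $\varepsilon\in c_0(\Gamma)$ such that
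\[
\|\tau\chi_I|\ell_\tn\|\le\sup_{\gamma\in I}\varepsilon_\gamma
\]
for every non-empty subset $I$ of any level.
\end{lemma}

\begin{proof}
Replacing $p_2$ by $\max(p_1,p_2)$ preserves nuclearity and does not change $\tn$. So we assume $p_1\le p_2$, and then $1/\tn=1/p_1'+1/p_2$. A convergent positive series remains convergent when its terms are multiplied by factors tending to infinity slowly enough. We can therefore write
\[
D_\tau=\sum_{n=1}^\infty\mu_n\sigma_n\,a_n\otimes y_n,\qquad
\|a_n\|,\|y_n\|\le1,\quad\mu_n>0,\quad\sum_n\mu_n=1,\quad\sigma_n\to0 .
\]
Regard $\mu$ as a probability measure on $\N$, and define bounded functions on $\N$ by $f_\gamma(n)=a_n(e_\gamma)$ and $g_\gamma(n)=(y_n)_\gamma$. Taking the coordinate $\eta$ of $D_\tau e_\gamma$ gives
\begin{equation}\label{biorth}
\int f_\gamma\,\sigma g_\eta\dint\mu=\begin{cases}\tau_\gamma,&\eta=\gamma,\\0,&\eta\ne\gamma.\end{cases}
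\end{equation}
In particular, $u_\gamma=\|f_\gamma|L_{p_1'}(\mu)\|$ and $v_\gamma=\|g_\gamma|L_{p_2}(\mu)\|$ are positive. Define $\varepsilon$ by $\tau=\varepsilon uv$.

\emph{Step 1}.\quad We prove the estimate. On a single level, $a_n$ acts as a functional of norm at most $1$ on $\ell_{p_1}$, and $y_n$ has norm at most $1$ in $\ell_{p_2}$. Hence
\[
\sum_{\gamma\in I}u_\gamma^{p_1'}=\sum_n\mu_n\sum_{\gamma\in I}|a_n(e_\gamma)|^{p_1'}\le1,\qquad
\sum_{\gamma\in I}v_\gamma^{p_2}=\sum_n\mu_n\sum_{\gamma\in I}|(y_n)_\gamma|^{p_2}\le1 .
\]
For an infinite exponent these statements are replaced by the obvious bounds $u_\gamma\le1$ and $v_\gamma\le1$, respectively. H\"older's inequality gives $\|uv\chi_I|\ell_\tn\|\le1$, and the estimate follows.

\emph{Step 2}.\quad We show that $\varepsilon\in c_0$. Multiplication by the null sequence $\sigma$ is compact on $L_{p_2}(\mu)$, being the norm limit of its finite truncations. So the functions $h_\gamma=\sigma g_\gamma/v_\gamma$ lie in a compact subset of $L_{p_2}(\mu)$. For $\eta\ne\gamma$ we get from \eqref{biorth}, H\"older's inequality and $p_1\le p_2$ that
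\[
\varepsilon_\gamma=\frac1{u_\gamma}\int f_\gamma\,(h_\gamma-h_\eta)\dint\mu\le\|h_\gamma-h_\eta|L_{p_1}(\mu)\|\le\|h_\gamma-h_\eta|L_{p_2}(\mu)\| .
\]
Thus, for $c>0$, the $h_\gamma$ with $\varepsilon_\gamma\ge c$ have mutual distances at least $c$. By compactness there are only finitely many such $\gamma$.
\end{proof}

\begin{remark}
Splitting off a null sequence from a nuclear representation is a classical device. A compact factor is played off against disjointness, for injective operator ideals, in \cite[Thm.~3.6(ii)]{DKO}; nuclear operators are treated in part (iii) of that theorem by other means. The zeros in \eqref{biorth} are indispensable: the rank one operator from $\ell_1$ to $\ell_\infty$ with all matrix entries equal to $1$ has a diagonal without any decay.
\end{remark}

\subsection{Weights of polynomial type}\label{sec-poly}

We can now prove \cite[Thm.~3.12]{HS}.

\begin{theorem}[Haroske and Skrzypczak]\label{main}
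Let $\alpha,\beta>-d$ and assume \eqref{range}, with $p_2<\infty$ in the $F$-case. Then
\[
\id_{\alpha,\beta}:\Ae(\Rn,\wab)\hookrightarrow\Az(\Rn)
\]
is nuclear if, and only if,
\begin{equation}\label{cond}
\frac\beta{p_1}>\frac d{\tn(p_1,p_2)}\qquad\text{and}\qquad
\delta>\max\Big(\frac d{\tn(p_1,p_2)},\frac\alpha{p_1}\Big).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1}.\quad Let $A=B$, and let $\tau$ be given by \eqref{tau} with $w=\wab$. Condition \eqref{cond} says that the numbers $\kappa_1,\kappa_2,\kappa_3$ in \eqref{kappa} are positive, and \eqref{rho} becomes
\[
\rho_{j,k}\sim\begin{cases}2^{-\kappa_1k-\kappa_2(j-k)},&k\le j,\\
2^{-\kappa_1j-\kappa_3(k-j)},&k\ge j.\end{cases}
\]
If all three numbers are positive, then $\sum_{j,k}\rho_{j,k}<\infty$. By Lemma~\ref{upper} and \eqref{rho}, the series $\sum_{j,k}D_{\tau\chi_{I_{j,k}}}$ converges in the nuclear norm. Its sum agrees with $D_\tau$ in every coordinate, so $D_\tau$ is nuclear.

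Conversely, let $D_\tau$ be nuclear. The blocks are disjoint, so Lemma~\ref{lower} gives $\rho_{j,k}\to0$ as $j+k\to\infty$. Since
\[
\rho_{n,n}\sim2^{-\kappa_1n},\qquad\rho_{n,0}\sim2^{-\kappa_2n},\qquad\rho_{0,n}\sim2^{-\kappa_3n},
\]
all three numbers are positive.

\emph{Step 2}.\quad Let $A=F$. We use \eqref{BFB} and Step~1. If \eqref{cond} holds, then $\id_{\alpha,\beta}$ factors through the nuclear embedding $B^{s_1}_{p_1,\infty}(\Rn,\wab)\hookrightarrow B^{s_2}_{p_2,1}(\Rn)$. If $\id_{\alpha,\beta}$ is nuclear, then so is $B^{s_1}_{p_1,1}(\Rn,\wab)\hookrightarrow B^{s_2}_{p_2,\infty}(\Rn)$, and \eqref{cond} follows.
\end{proof}

\begin{remark}
Step~2 applies to any source and target which satisfy \eqref{BFB}. It therefore covers embeddings between a $B$-space and an $F$-space. It also covers the targets $F^{s_2}_{\infty,q_2}(\Rn)$ with their usual definition, so that the proviso $p_2<\infty$ is only a matter of notation.
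\end{remark}

\subsection{Weights with logarithmic factors}\label{sec-log}

For $\wLog$ the outer conditions in \eqref{chain} may differ. We close the gap by applying H\"older's inequality and the representations of Lemma~\ref{upper} across the levels as well. Let $\rr=\tn(q_1,q_2)$. Write $\ell_r^0=\ell_r$ for $r<\infty$, and $\ell^0_\infty=c_0$. The next statement is a variant of the vector-valued Tong theorem of \cite{HLS}, cf.\ also \cite[Thm.~3.6]{DKO}. We include it for the sake of its direct proof.

\begin{proposition}\label{mixed}
Let $\tau$ be a positive sequence on $\Gamma$ and $R_j=\|\tau\chi_{\Gamma_j}|\ell_\tn\|$. Then $D_\tau$ is nuclear if, and only if,
\begin{equation}\label{mixed-cond}
\tau\chi_{\Gamma_j}\in\ell^0_\tn\quad\text{for all }j\in\No,\qquad\text{and}\qquad(R_j)_{j\in\No}\in\ell^0_\rr .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1}.\quad Let $D_\tau=\sum_na_n\otimes y_n$ be a nuclear representation and $\tilde a_n=(a_n(e_\gamma))_\gamma$. Testing $a_n$ on finitely supported sequences gives $\|\tilde a_n|\ell_{q_1'}(\ell_{p_1'})\|\le\|a_n\|$. We have $\tau=\sum_n\tilde a_ny_n$ coordinatewise, $1/\tn\le1/p_1'+1/p_2$ and $1/\rr\le1/q_1'+1/q_2$. So H\"older's inequality yields
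\[
\|\tau|\ell_\rr(\ell_\tn)\|\le\sum_n\|\tilde a_ny_n|\ell_\rr(\ell_\tn)\|\le\sum_n\|a_n\|\,\|y_n\|<\infty .
\]
Lemma~\ref{lower}, with $I=\{\gamma\}$ and with $I=\Gamma_j$, shows that $\tau$ and $(R_j)_j$ belong to $c_0$. This proves \eqref{mixed-cond}.

\emph{Step 2}.\quad If \eqref{mixed-cond} holds, then the finite truncations of $\tau$ converge to $\tau$ in $\ell_\rr(\ell_\tn)$. As $\nu$ is complete, it suffices to prove $\nu(D_\lambda)\le1$ for finitely supported $\lambda\ge0$ with $\|\lambda|\ell_\rr(\ell_\tn)\|=1$.

First let $\xi\ge0$ be a finitely supported unit vector of $\ell_\tn$. There is a random pair of vectors $(a,y)$, supported in $\supp\xi$ and taking finitely many values, such that
\begin{equation}\label{random}
\|a|\ell_{p_1'}\|\le1,\qquad\|y|\ell_{p_2}\|\le1,\qquad
\E(a_\gamma y_\eta)=\begin{cases}\xi_\gamma,&\eta=\gamma,\\0,&\eta\ne\gamma.\end{cases}
\end{equation}
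If $\tn=1$, take $a=y=e_\gamma$ with probability $\xi_\gamma$. Otherwise $1/\tn=1/p_1'+1/p_2$. With independent symmetric signs $\theta$ on $\supp\xi$, take $(a,y)=(\theta\xi^{\tn/p_1'},\theta\xi^{\tn/p_2})$ if $\tn<\infty$, and $(a,y)=(\theta,\theta\xi)$ if $\tn=\infty$.

Now write $\lambda$ as a finite sum $\sum_j\zeta_j\xi^j$, where $\xi^j\ge0$ is a unit vector of $\ell_\tn$ with finite support in $\Gamma_j$, and $\zeta\ge0$ is a unit vector of $\ell_\rr$. Choose a pair $(a^j,y^j)$ as in \eqref{random} for each $\xi^j$. Independently of these, choose such a pair $(b,z)$ for $\zeta$, with $q_1,q_2$ in place of $p_1,p_2$. Then
\[
\E\Big(\sum_jb_ja^j\Big)\otimes\Big(\sum_lz_ly^l\Big)=\sum_j\zeta_j\,\E(a^j\otimes y^j)=D_\lambda .
\]
The two factors on the left have norm at most $1$ in $\ell_{q_1'}(\ell_{p_1'})$ and $\ell_{q_2}(\ell_{p_2})$, respectively. Hence $\nu(D_\lambda)\le1$.
\end{proof}

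Together with \eqref{tau}, this decides the nuclearity of $\be(\Rn,w)\hookrightarrow\bz(\Rn)$ for every $w\in\mathcal A_\infty$. For $\wLog$ we obtain \cite[Thm.~3.22]{HS}, which is stated there for $q_1<\infty$.

\begin{theorem}\label{main-log}
Let $\alpha_1,\beta_1>-d$, $\alpha_2,\beta_2\in\R$, and assume \eqref{range}. Then $\be(\Rn,\wLog)\hookrightarrow\bz(\Rn)$ is nuclear if, and only if,
\begin{align}
&\begin{cases}\text{either}&\frac{\beta_1}{p_1}>\frac d{\tn(p_1,p_2)},\\[1ex]
\text{or}&\frac{\beta_1}{p_1}=\frac d{\tn(p_1,p_2)}\quad\text{and}\quad\frac{\beta_2}{p_1}>\frac1{\tn(p_1,p_2)},\end{cases}\label{log1}
\intertext{and}
&\begin{cases}\text{either}&\delta>\max\big(\frac{\alpha_1}{p_1},\frac d{\tn(p_1,p_2)}\big),\\[1ex]
\text{or}&\delta=\frac{\alpha_1}{p_1}>\frac d{\tn(p_1,p_2)}\quad\text{and}\quad\frac{\alpha_2}{p_1}>\frac1{\tn(q_1,q_2)}.\end{cases}\label{log2}
\end{align}
\end{theorem}

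\begin{proof}
We check \eqref{mixed-cond} for the sequence \eqref{tau}. Recall that $(2^{-xn}(1+n)^{-y})_{n\ge0}$ lies in $\ell_r^0$ exactly when $x>0$, or $x=0$ and $y>1/r$. Define $\kappa_1,\kappa_2,\kappa_3$ by \eqref{kappa} with $\alpha=\alpha_1$ and $\beta=\beta_1$. By \eqref{rho} we have $\rho_{j,k}\sim2^{-\kappa_1j}G_{k-j}$, where
\[
G_n=2^{-\kappa_3n}(1+n)^{-\beta_2/p_1},\qquad
G_{-n}=2^{(\kappa_1-\kappa_2)n}(1+n)^{-\alpha_2/p_1},\qquad n\in\No .
\]
The first condition in \eqref{mixed-cond} thus means $(G_n)_{n\ge0}\in\ell^0_\tn$, which is \eqref{log1}. Assume that it holds. Then
\[
R_j\sim2^{-\kappa_1j}\,\big\|(G_n)_{n\ge-j}\,|\ell_\tn\big\| .
\]
If $\kappa_1\le\kappa_2$, the last norm is at least $1$ and grows at most polynomially in $j$. So $(R_j)_j\in\ell^0_\rr$ exactly when $\kappa_1>0$. If $\kappa_1>\kappa_2$, geometric growth makes this norm equivalent to $G_{-j}$, and $R_j\sim2^{-\kappa_2j}(1+j)^{-\alpha_2/p_1}$. Then $(R_j)_j\in\ell^0_\rr$ exactly when $\kappa_2>0$, or $\kappa_2=0$ and $\alpha_2/p_1>1/\rr$. The two cases together give \eqref{log2}.
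\end{proof}

\end{document}
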